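\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}

\title[Theta and zeta minimization beyond lattices]
{On minima of theta and Epstein zeta functions among all cubature formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a periodic cubature formula $Q$ in $\R^n$ with real weights and
Fourier symbol $\widehat Q$, let
$\Theta(\alpha,Q)=\sum_\xi|\widehat Q(\xi)|^2e^{-\pi\alpha|\xi|^2}$ and
$E(Q,s)=\sum_{\xi\ne0}|\widehat Q(\xi)|^2|\xi|^{-2s}$.
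Sobolev's problem of optimal cubature asks for the infimum $E_n(s)$ of
$E(Q,s)$ at node density one. Its restriction to lattices is the
Rankin--Sobolev problem for the Epstein zeta function.
We prove that in every dimension $n\ge5$, no lattice is optimal once
$s$ or $\alpha$ is large. We also solve the unrestricted problem to
leading order in high dimensions: as $n\to\infty$,
\begin{equation}\nonumber
 E_n(s)^{-1/(2s)}=(1+o(1))\sqrt{\frac{2n}{\pi e}}
 \qquad\text{if and only if}\quad \frac sn\to\infty .
\end{equation}
This is the value that a lattice sphere packing of density one would
give. In each fixed dimension, as $s\to\infty$, the volume bound for
the number of nodes is attained up to the factor $2en$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results and background}
A \emph{formula} $Q$ consists of a full-rank lattice
$\Lambda\subset\R^n$, nodes $x_1,\ldots,x_N\in\R^n/\Lambda$, and real
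weights $w_1,\ldots,w_N$ with sum one. It approximates the mean of a
$\Lambda$-periodic function $f$ by $\sum_jw_jf(x_j)$. Its
\emph{density} is $N/\covol(\Lambda)$. With $\ee(t)=e^{2\pi it}$, its
\emph{symbol} is the function
\[
 \widehat Q(\xi)=\sum_{j=1}^Nw_j\,\ee(\xi\cdot x_j)
\]
on the dual lattice $\Lambda^*$. Define
\begin{equation}\label{eq:theta}
 \Theta(\alpha,Q)=\sum_{\xi\in\Lambda^*}
 |\widehat Q(\xi)|^2e^{-\pi\alpha|\xi|^2},\quad\alpha>0,
\end{equation}
and
\begin{equation}\label{eq:zeta}
 E(Q,s)=\sum_{\xi\in\Lambda^*\setminus\{0\}}
 \frac{|\widehat Q(\xi)|^2}{|\xi|^{2s}},\quad s>\frac n2.
\end{equation}
By the Cauchy--Schwarz inequality, $E(Q,s)^{1/2}$ is the worst error of
$Q$ on the Sobolev class
$\sum_\xi|\xi|^{2s}|\widehat f(\xi)|^2\le1$. The quantity
$(\Theta(\alpha,Q)-1)^{1/2}$ plays the same role for a Gaussian class.

For a lattice formula, that is, for $N=1$, the sums \eqref{eq:theta}
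and \eqref{eq:zeta} are the theta and Epstein zeta functions of
$\Lambda^*$. This is how these functions entered Sobolev's theory of
optimal cubature~\cite{Sob,SV}. Let $\Theta_n(\alpha)$ and $E_n(s)$ be
the infima of \eqref{eq:theta} and \eqref{eq:zeta} over all formulas of
density one, and let $\Theta_n^{\lat}(\alpha)$ and $E_n^{\lat}(s)$ be
the infima over lattice formulas of density one. The Rankin--Sobolev
problem concerns the last two quantities. It answers the original
question about cubature only when the restriction to lattices costs
nothing.

Our first result shows that this fails from dimension five on.
\begin{theorem}[Lattices are not optimal]\label{thm:main}
Let $n\ge5$. There is $c=c(n)\in(0,1)$ such that
\begin{equation}\label{eq:main}
 E_n(s)\le c^sE_n^{\lat}(s),\qquad
 \Theta_n(\alpha)-1\le c^\alpha\bigl(\Theta_n^{\lat}(\alpha)-1\bigr)
\end{equation}
for all sufficiently large $s$ and $\alpha$.
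\end{theorem}

To measure the gain, let $V_n$ be the volume of the unit ball and put
\begin{equation}\label{eq:delta}
 \delta_n(s)=2^{-n}V_n\,E_n(s)^{-n/(2s)}.
\end{equation}
By scaling, the density of nodes needed to reach a prescribed error is
proportional to $1/\delta_n(s)$. The same expression formed with
$E_n^{\lat}(s)$ is at most the density $\Delta_n$ of the best lattice
sphere packing, and $\Delta_n\le2^{-(0.599+o(1))n}$ by
Kabatiansky--Levenshtein~\cite{KL}. For general formulas, the
exponential decay disappears.

\begin{theorem}[The volume bound is attained up to a linear factor]
\label{thm:linear}
For every $n\ge1$,
\begin{equation}\label{eq:linear}
 \frac1{2en}\le\liminf_{s\to\infty}\delta_n(s)
 \le\limsup_{s\to\infty}\delta_n(s)\le1.
\end{equation}
\end{theorem}

Our third result determines how much smoothness is needed to reach the
volume bound on the exponential scale.
\begin{theorem}[Minima in high dimensions]\label{thm:high}
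Let $s_n>n/2$. As $n\to\infty$,
\begin{equation}\label{eq:high}
 E_n(s_n)^{-1/(2s_n)}=(1+o(1))\sqrt{\frac{2n}{\pi e}}
\end{equation}
holds if and only if $s_n/n\to\infty$. If $\alpha_n\to\infty$, then
\begin{equation}\label{eq:hightheta}
 \log\bigl(\Theta_n(\alpha_n)-1\bigr)
 =-\left(\frac2e+o(1)\right)\alpha_nn.
\end{equation}
\end{theorem}

Relation \eqref{eq:high} says that $\delta_n(s_n)=e^{o(n)}$. In this
range, every lattice formula therefore needs at least
$2^{(0.599-o(1))n}$ times as many nodes as necessary. The lattice
counterpart of \eqref{eq:high} would determine the exponential order of
$\Delta_n$, which is unknown.

The lattice problem has been solved in a few dimensions. The hexagonal
lattice minimizes the Epstein zeta function by work that begins with
Rankin~\cite{Rankin}, and it minimizes the theta function by
Montgomery~\cite{Mont}. Sarnak--Str\"ombergsson~\cite{SS} proved local
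minimality of $D_4$, $E_8$ and the Leech lattice. Global minimality in
dimensions eight and twenty-four follows from the universal optimality
theorem of Cohn--Kumar--Miller--Radchenko--Viazovska~\cite{CKMRV}.
Luo--Wei recently settled dimensions three~\cite{LW3} and
four~\cite{LW4}; the latter paper is our starting point. For the
relation between large $s$ and sphere packing, see
Ryshkov~\cite{Rysh}. Theorem~\ref{thm:main} shows that four is the last
dimension in which a lattice can solve Sobolev's problem for all $s$.
In particular, neither $E_8$ nor the Leech lattice does so.

For nonlattice configurations with equal weights,
Cohn--Kumar--Sch\"urmann \cite{CKS} found formally dual pairs through
numerical experiments in the Gaussian core model. The work closest to
ours in its question is that of Cohen--Cohn--Viazovska~\cite{CCV}. They
prove that $E_8$ and the Leech lattice have the largest spectral gap
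among configurations of identical particles. They also construct a
configuration in $\R^{20}$ whose gap exceeds that of every known
lattice, and conjecture that lattices are suboptimal in all high
dimensions. Our results prove the analogue of this conjecture for real
weights, in every dimension $n\ge5$.

The counting argument behind the upper bound in \eqref{eq:linear} goes
back to Stroud~\cite{Stroud} and Landau~\cite{Landau}; recent versions
are due to Bj\"orklund~\cite{Bj} and Huang~\cite{Huang}. For a fixed
algebraic degree, Novak--Ritter~\cite{NR} and Hinrichs--Novak~\cite{HN}
used Smolyak's construction~\cite{Smolyak} to approach the
corresponding bound within a factor depending on the degree. A related
problem is the Waring rank of powers of quadrics; see
Flavi~\cite{Flavi}.

We record the limits of our results. The weights that we use are large
and have both signs. In dimensions eight and twenty-four negative
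weights cannot be avoided (Remark~\ref{rem:positive}), and we do not
prove the conjecture of~\cite{CCV} for equal weights. We do not compute
the thresholds in Theorem~\ref{thm:main}. Dimensions two, three and
four remain undecided; in dimension four, one of our formulas has
exactly the spectral gap of $D_4$ (Remark~\ref{rem:four}).

\subsection{Lattices and limits of formulas}
Let $\lambda_n$ be the largest possible length of a shortest nonzero
vector in a covolume-one lattice of $\R^n$, so that
$\Delta_n=V_n(\lambda_n/2)^n$. Keeping one shortest vector gives
\begin{equation}\label{eq:latticebound}
 E_n^{\lat}(s)\ge\lambda_n^{-2s},\qquad
 \Theta_n^{\lat}(\alpha)-1\ge e^{-\pi\alpha\lambda_n^2}.
\end{equation}
By Korkine--Zolotareff~\cite{KZ} and Blichfeldt~\cite{Bl35},
\begin{equation}\label{eq:known}
 (\lambda_n/2)^n=\frac1{8\sqrt2},\ \frac1{8\sqrt3},\ \frac1{16},\
 \frac1{16}\qquad\text{for }n=5,6,7,8,
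\end{equation}
respectively. In every dimension, Blichfeldt's bound~\cite{Bl14} gives
\begin{equation}\label{eq:Blich}
 (\lambda_n/2)^n\le\frac{\Gamma(2+n/2)}{(2\pi)^{n/2}},
 \qquad\text{that is,}\quad\Delta_n\le(n+2)2^{-n/2-1}.
\end{equation}
We write
\begin{equation}\label{eq:rn}
 r_n=2V_n^{-1/n}=(1+o(1))\sqrt{\frac{2n}{\pi e}}
\end{equation}
for the diameter of a ball of volume one. Thus
$\delta_n(s)=(E_n(s)^{-1/(2s)}/r_n)^n$.

Repeated nodes and zero weights are permitted in a formula. A function
$R$ on $\Lambda^*$ is a \emph{limit symbol with $N$ nodes and order
$d$} if it is the pointwise limit of symbols of $N$-node formulas
satisfying a common bound $|\widehat Q(\xi)|\le C(1+|\xi|)^d$. It has
\emph{gap} $r$ if $R(\xi)=0$ for $0<|\xi|<r$. In that case we put
\begin{equation}\label{eq:normalized}
 \widetilde r=r\left(\frac{\covol\Lambda}N\right)^{1/n},\qquad
 S_R(s)=\sum_{\xi\in\Lambda^*\setminus\{0\}}
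 |R(\xi)|^2\left(\frac{|\xi|}r\right)^{-2s},
\end{equation}
and call $\widetilde r$ the \emph{normalized gap}. The function $S_R$
is finite and nonincreasing for $s>d+n/2$. Finally, $t_+=\max(t,0)$,
and $[\eps^i]F$ is the coefficient of $\eps^i$ in a power series $F$.

\subsection{Outline of the proof}
In Section~\ref{sec:volume}, a rank inequality for Toeplitz matrices
gives the lower bounds for the error. We also reduce the upper bounds
to the construction of limit symbols with a large normalized gap.

In Section~\ref{sec:moving}, we start from a one-dimensional formula
depending on a parameter $\eps$, with symbol $q(\eps;m)$, and truncate
its tensor power:
\[
 R_k(\xi)=\sum_{i=0}^k[\eps^i]\prod_{\nu=1}^nq(\eps;\xi_\nu).
\]
If only the weights depend on $\eps$, this is Smolyak's construction.
We let the nodes move as well. At each order, a node then supplies both
a value and a derivative, so it meets two conditions, as in Gauss
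quadrature. This saves a factor two in each coordinate. The truncation
requires derivatives along one curve per tensor node, and these cost at
most $k+1$ evaluations whatever the dimension. Choosing $k+1=n^2$
proves Theorem~\ref{thm:linear}. The use of degenerating families is
borrowed from the theory of border rank; see Bini~\cite{Bini}.

In Section~\ref{sec:low}, we treat $5\le n\le20$. We place small
clusters of nodes at the four points of $D_n^*/D_n$. Their symbols tend
to polynomials in $|\xi|^2$, which annihilate whole shells of each
coset. Together with Theorem~\ref{thm:linear} and \eqref{eq:Blich},
this proves Theorem~\ref{thm:main}. The sixteen numerical comparisons
are listed in Appendix~\ref{app:table}.

In Section~\ref{sec:high}, we stop moving the nodes after finitely many
orders and complete the family on dyadic grids. The resulting series
converges, and Cauchy's estimate gives
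$|R_k(\xi)|\le e^{Cn}(|\xi|/r)^k$ when $k$ is proportional to $n$. This
proves Theorem~\ref{thm:high}.

\section{The volume bound and spectral gaps}\label{sec:volume}
In this section, we bound the error of an arbitrary formula from below,
and then bound the infima from above in terms of a spectral gap.

\begin{theorem}[Volume bound]\label{thm:volume}
Let $Q$ have density one, let $T>r_n$, and set $\lambda=(T/r_n)^n$. Then
\begin{equation}\label{eq:volume}
 \sum_{\xi\in\Lambda^*\setminus\{0\}}|\widehat Q(\xi)|^2
 \left(1-\frac{|\xi|^2}{T^2}\right)_+^{n/2}\ge\lambda-1.
\end{equation}
Consequently, with
$\mu_n(s)=\max_{0\le y\le1}y^s(1-y)^{n/2}\le1$,
\begin{equation}\label{eq:lower}
 E_n(s)\ge\frac{\lambda-1}{\mu_n(s)}\,T^{-2s},\qquad
 \Theta_n(\alpha)-1\ge(\lambda-1)e^{-\pi\alpha T^2}.
\end{equation}
\end{theorem}

The proof uses the comparison of rank, trace and Frobenius norm that
underlies Welch's bound~\cite{Welch}. It does not require positive
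weights.

\begin{proof}
Here $\covol\Lambda=N$, so $\Lambda^*$ has $N$ points per unit volume.
The ball $B$ of radius $T/2$ about the origin has volume $\lambda$. For
$z\in\R^n$, let $X_z=\Lambda^*\cap(z+B)$. The matrix
$(\widehat Q(\xi-\eta))_{\xi,\eta\in X_z}$ is Hermitian, has unit
diagonal, and is a sum of $N$ matrices of rank at most one. The
Cauchy--Schwarz inequality for its nonzero eigenvalues gives
\[
 (\#X_z)^2\le N\sum_{\xi,\eta\in X_z}|\widehat Q(\xi-\eta)|^2.
\]
Average over $z\in\R^n/\Lambda^*$. The mean of $\#X_z$ is $N\lambda$,
and the mean number of pairs with $\xi-\eta=\zeta$ is
$N\vol(B\cap(B+\zeta))$. By Jensen's inequality,
\[
 \lambda^2\le\sum_{\zeta\in\Lambda^*}
 |\widehat Q(\zeta)|^2\vol\bigl(B\cap(B+\zeta)\bigr).
\]
The intersection lies in the ball with centre $\zeta/2$ and radius
$\frac12(T^2-|\zeta|^2)_+^{1/2}$. Dividing by $\lambda$ and removing
$\zeta=0$ proves \eqref{eq:volume}.

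For $0<|\xi|<T$ and $y=|\xi|^2/T^2$, we have
$|\xi|^{-2s}\ge T^{-2s}(1-y)^{n/2}/\mu_n(s)$ and
$e^{-\pi\alpha|\xi|^2}\ge e^{-\pi\alpha T^2}(1-y)^{n/2}$. This gives
\eqref{eq:lower}.
\end{proof}

\begin{lemma}[From a gap to an error bound]\label{lem:transfer}
Let $R$ be a limit symbol of order $d$ and normalized gap
$\widetilde r$, and let $s_0>d+n/2$. If $s\ge s_0$ and
$\pi\alpha\widetilde r^{\,2}\ge s_0$, then
\begin{equation}\label{eq:transfer}
 E_n(s)\le S_R(s_0)\,\widetilde r^{\,-2s},\qquad
 \Theta_n(\alpha)-1\le S_R(s_0)\,e^{-\pi\alpha\widetilde r^{\,2}}.
\end{equation}
In particular, \eqref{eq:main} holds in dimension $n$ if
$\widetilde r>\lambda_n$.
\end{lemma}
\begin{proof}
Dilate the approximating formulas to density one. This multiplies all
frequencies by $\widetilde r/r$. With $u=|\xi|/r$, dominated
convergence gives
\[
 E_n(s)\le\sum_{\xi\ne0}|R(\xi)|^2(\widetilde ru)^{-2s},\qquad
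 \Theta_n(\alpha)-1\le\sum_{\xi\ne0}
 |R(\xi)|^2e^{-\pi\alpha\widetilde r^{\,2}u^2}.
\]
Only terms with $u\ge1$ occur. For these,
$u^{-2s}\le u^{-2s_0}$ and $e^{-a(u^2-1)}\le u^{-2s_0}$ whenever
$a\ge s_0$. This proves \eqref{eq:transfer}. The last assertion follows
by comparison with \eqref{eq:latticebound}.
\end{proof}

\section{Moving nodes}\label{sec:moving}
In this section, we construct limit symbols that come within a linear
factor of the volume bound, and we prove Theorem~\ref{thm:linear}.

\begin{theorem}[A nearly maximal gap]\label{thm:gap}
For every $n\ge1$, there is a limit symbol on $\Z^n$ whose normalized
gap satisfies
\[
 V_n(\widetilde r/2)^n>\frac1{2en}.
\]
\end{theorem}

Fix an integer $M\ge1$, and set
\begin{equation}\label{eq:J}
 J_\ell=\bigl\lceil M\sqrt{\ell+1}\,\bigr\rceil,\qquad\ell\ge0.
\end{equation}
For $m\in\Z$, the condition $|m|<J_\ell$ is equivalent to
$\lfloor m^2/M^2\rfloor\le\ell$. A \emph{family} is a sequence of real
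formal power series $w_j(\eps),x_j(\eps)$, together with integer
\emph{levels} $a_j\ge0$, such that $\eps^{a_j}$ divides $w_j$ and each
level occurs finitely often. Its symbol is the formal series
\[
 q(\eps;m)=\sum_jw_j(\eps)\,\ee\bigl(mx_j(\eps)\bigr),\qquad m\in\Z.
\]
We call the family \emph{admissible} if, for every $\ell\ge0$,
\begin{equation}\label{eq:admissible}
 \sum_{i=0}^\ell[\eps^i]q(\eps;m)=\mathbf1_{m=0}
 \qquad\text{whenever }|m|<J_\ell.
\end{equation}

\begin{lemma}[Truncated tensor powers]\label{lem:tensor}
For an admissible family and an integer $k\ge0$, the function
\begin{equation}\label{eq:Rk}
 R_k(\xi)=\sum_{i=0}^k[\eps^i]\prod_{\nu=1}^nq(\eps;\xi_\nu),
 \qquad\xi\in\Z^n,
\end{equation}
is a limit symbol of order $k$ and gap $M\sqrt{k+1}$, with
\begin{equation}\label{eq:Nk}
 N_k=\sum_{j_1,\ldots,j_n}\bigl(k+1-a_{j_1}-\cdots-a_{j_n}\bigr)_+
\end{equation}
nodes.
\end{lemma}
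\begin{proof}
Subtracting consecutive instances of \eqref{eq:admissible} shows that
$q(\eps;m)$ is a polynomial of degree at most
$\lfloor m^2/M^2\rfloor$, and that $q(1;m)=\mathbf1_{m=0}$. If
$|\xi|^2<M^2(k+1)$, the product in \eqref{eq:Rk} therefore has degree
at most $k$. Hence $R_k(\xi)$ is its value at $\eps=1$, which is
$\mathbf1_{\xi=0}$.

It remains to count nodes. Terms of degree greater than $k$ in $w_j$
and $x_j$ do not affect $R_k$, so we discard them. Fix
$(j_1,\ldots,j_n)$, and put
\[
 a=\sum_\nu a_{j_\nu},\qquad W=\prod_\nu w_{j_\nu},\qquad
 X=(x_{j_1},\ldots,x_{j_n}).
\]
This index contributes
$\sum_{i\le k}[\eps^i]\bigl(W(\eps)\ee(\xi\cdot X(\eps))\bigr)$ to
$R_k(\xi)$. Since $\eps^a$ divides $W$, the contribution is zero if
$a>k$. Otherwise it has the form
\[
 \sum_{i=0}^{k-a}b_i\,
 \frac{d^i}{d\eps^i}\bigg|_{\eps=0}\ee\bigl(\xi\cdot X(\eps)\bigr),
\]
with real $b_i$ independent of $\xi$. Replace each derivative by the
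forward difference quotient of the same order and step $h\in(0,1]$. The
result is a real combination of the values of $\ee(\xi\cdot x)$ at the
$k+1-a$ points $X(0),X(h),\ldots,X((k-a)h)$.

Summing over the indices gives $N_k$ nodes. The value at $\xi=0$ is
unchanged, so the weights have sum one. A difference quotient of order
$i$ is an average of the $i$th derivative over $[0,ih]$. The symbols
are therefore bounded by $C(1+|\xi|)^k$ uniformly in $h$, and they tend
to $R_k$ as $h\to0$.
\end{proof}

At order $\ell$, \eqref{eq:admissible} imposes $2J_\ell-1$ real
conditions. The next lemma meets them by adjusting only $J_\ell$ nodes.

\begin{lemma}[Two conditions per node]\label{lem:moving}
There is an admissible family with
\begin{equation}\label{eq:count}
 \#\{j:a_j\le\ell\}=J_{\ell+1}\qquad(\ell\ge0).
\end{equation}
\end{lemma}
\begin{proof}
We proceed in steps. After step $\ell$, there will be $J_{\ell+1}$
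pairs of polynomials $w_j,x_j$, and \eqref{eq:admissible} will hold at
orders $0,\ldots,\ell$. The points $y_j=x_j(0)$ will be distinct modulo
one, and the numbers $c_j=[\eps^{a_j}]w_j$ will be nonzero.

At step $0$, take $J_1$ equally spaced constant nodes, with constant
weights $1/J_1$ and level zero. Since $J_1\ge J_0$, this gives
\eqref{eq:admissible} for $\ell=0$.

At step $\ell\ge1$, first introduce $J_{\ell+1}-J_\ell$ constant nodes
at new points, each with weight $\eps^\ell$ and level $\ell$. Then
modify each of the $J_\ell$ old nodes, for which $a_j<\ell$, by
\[
 w_j\longmapsto w_j+u_j\eps^\ell,\qquad
 x_j\longmapsto x_j+v_j\eps^{\ell-a_j},\qquad u_j,v_j\in\R.
\]
This preserves $y_j$ and $c_j$. For a real trigonometric polynomial
$f$, it preserves the coefficients of
$\sum_jw_j(\eps)f(x_j(\eps))$ below order $\ell$, and changes the
coefficient of $\eps^\ell$ by exactly
\begin{equation}\label{eq:Hermite}
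 \sum_{a_j<\ell}\bigl(u_jf(y_j)+c_jv_jf'(y_j)\bigr).
\end{equation}
Let $\mathcal T$ be the space of real trigonometric polynomials of
degree less than $J_\ell$. A nonzero element of $\mathcal T$ has at
most $2J_\ell-2$ zeros on the circle, counted with multiplicity. It
cannot have a double zero at all $J_\ell$ old points $y_j$. Hence the
functionals $f(y_j)$ and $f'(y_j)$ span the dual of $\mathcal T$. Since
$c_j\ne0$, every real functional on $\mathcal T$ has the form
\eqref{eq:Hermite}. We may thus choose $u_j,v_j$ so that
\[
 \sum_{i=0}^\ell[\eps^i]\sum_jw_j(\eps)f\bigl(x_j(\eps)\bigr)
 =\int_0^1f(x)\,dx\qquad(f\in\mathcal T).
\]
This is \eqref{eq:admissible} at order $\ell$. Each coefficient of
$w_j$ and $x_j$ is modified at most once, so the procedure defines
formal power series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Number the nodes of Lemma~\ref{lem:moving} by $j=0,1,2,\ldots$ in order
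of appearance. By \eqref{eq:count}, $j<M\sqrt{a_j+2}$, so
$a_j>j^2/M^2-2$. Take $k=n^2-1$, and put $K=k+1+2n=n(n+2)$. The gap of
$R_k$ is $r=Mn$. As $M\to\infty$, \eqref{eq:Nk} gives
\begin{align*}
 N_k&\le\sum_{j\in\Z_{\ge0}^n}\left(K-\frac{|j|^2}{M^2}\right)_+
 =(1+o(1))\frac{M^n}{2^n}\int_{\R^n}(K-|y|^2)_+\,dy\\
 &=(1+o(1))\frac{M^n}{2^n}\cdot\frac{2V_nK^{n/2+1}}{n+2}
 =(1+o(1))\,2n\left(1+\frac2n\right)^{n/2}V_n\left(\frac r2\right)^n.
\end{align*}
Since $(1+2/n)^{n/2}<e$, for large $M$ we obtain
\[
 V_n(\widetilde r/2)^n=\frac{V_n(r/2)^n}{N_k}>\frac1{2en}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Lemma~\ref{lem:transfer} gives
$\liminf_{s\to\infty}E_n(s)^{-1/(2s)}\ge\widetilde r$ for the symbol of
Theorem~\ref{thm:gap}. This is the lower bound. By \eqref{eq:lower},
$\limsup_{s\to\infty}E_n(s)^{-1/(2s)}\le T$ for every $T>r_n$. This is
the upper bound.
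\end{proof}

\section{Clusters and comparison with lattices}\label{sec:low}
In this section, we construct the formulas needed in low dimensions and
prove Theorem~\ref{thm:main}. Let $\omega=(1/2,\ldots,1/2)$, and let
\[
 D_n=\{m\in\Z^n:m_1+\cdots+m_n\in2\Z\},\qquad
 D_n^*=\Z^n\cup(\Z^n+\omega).
\]
The lattice $D_n$ has covolume $2$ and index $4$ in $D_n^*$. Squared
lengths are even on $D_n$, odd on $\Z^n\setminus D_n$, and belong to
$n/4+2\Z_{\ge0}$ on $\Z^n+\omega$.

\begin{theorem}[Formulas with period $D_n$]\label{thm:clusters}
Let $n\ge4$ and $k\ge1$, and put
\[
 K_{n,k}=\binom{n+k+1}{k}+\binom{n+k}{k-1}.
\]
There are two limit symbols on $D_n^*$ whose normalized gaps satisfy,
respectively,
\begin{align}
 (\widetilde r/2)^n&=\frac2{n+5}\left(\frac34\right)^{n/2},
 \label{eq:first}\\
 (\widetilde r/2)^n&=\frac1{K_{n,k}}
 \left(\frac{2k+\min(2,n/4)}4\right)^{n/2}.\label{eq:second}
\end{align}
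\end{theorem}

Both symbols are radial polynomials on each coset. We realize them by
the classical simplex approximation of the Laplacian;
compare~\cite{Stroud}.

\begin{lemma}[The cost of a radial polynomial]\label{lem:cluster}
Let $P_j$ be real polynomials of degree at most $k_j$, with
$\sum_jP_j(0)=1$. For any finitely many points $x_j$, the function
\[
 R(\xi)=\sum_j\ee(\xi\cdot x_j)P_j(|\xi|^2)
\]
is a limit symbol with $\sum_j\binom{n+k_j+1}{k_j}$ nodes.
\end{lemma}
\begin{proof}
Choose the vertices $z_0,\ldots,z_n$ of a regular simplex so that
$\sum_iz_i=0$ and $2\pi^2\sum_iz_iz_i^T=I_n$. Put
\[
 \sigma_h(\xi)=h^{-2}\sum_{i=0}^n\bigl(1-\ee(h\xi\cdot z_i)\bigr).
\]
The linear terms cancel. Taylor's formula therefore gives
$|\sigma_h(\xi)|\le|\xi|^2$, and $\sigma_h(\xi)\to|\xi|^2$ as $h\to0$.
The function $\ee(\xi\cdot x_j)P_j(\sigma_h(\xi))$ is a real
combination of exponentials with nodes
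\[
 x_j+h\sum_{i=0}^nm_iz_i,\qquad m_i\in\Z_{\ge0},\quad\sum_im_i\le k_j.
\]
There are $\binom{n+k_j+1}{k_j}$ such indices. Since $\sigma_h(0)=0$,
the total weight is $\sum_jP_j(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
Let $x_1=0$, $x_2=\omega$, $x_3$ and $x_4$ represent $D_n^*/D_n$. The
functions $\ee(\xi\cdot x_j)$ are the four characters of this group.
Hence every function $g$ on $D_n^*/D_n$ with
$g(-\xi)=\overline{g(\xi)}$ is a real combination of them.

For \eqref{eq:first}, let $g$ take the value $2$ on $D_n$, the value
$1$ on $\Z^n\setminus D_n$, and the value $n/4$ on $\Z^n+\omega$. Set
\begin{equation}\label{eq:firstsymbol}
 R(\xi)=\tfrac12\bigl(g(\xi)-|\xi|^2\bigr).
\end{equation}
Then $R(0)=1$. On the three sets, $R$ vanishes at all nonzero vectors
of squared length less than $4$, $3$ and $n/4+2$, respectively. Its gap
is thus $\sqrt3$. Lemma~\ref{lem:cluster} applies with degrees
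$(1,0,0,0)$, and gives $(n+2)+3$ nodes. This proves \eqref{eq:first}.

For \eqref{eq:second}, define monic polynomials of degree $k$ by
\[
 p_\xi(t)=
 \begin{cases}
 \prod_{i=1}^k(t-2i),&\xi\in\Z^n,\\[2pt]
 \prod_{i=0}^{k-1}(t-n/4-2i),&\xi\in\Z^n+\omega,
 \end{cases}
\]
and set
\[
 R(\xi)=\frac{1+\ee(\xi\cdot\omega)}2\cdot
 \frac{p_\xi(|\xi|^2)}{p_0(0)}.
\]
Again $R(0)=1$. The first factor vanishes on $\Z^n\setminus D_n$. The
second vanishes on $D_n$ for $0<|\xi|^2<2k+2$, and on $\Z^n+\omega$ for
$|\xi|^2<2k+n/4$. The squared gap is therefore $2k+\min(2,n/4)$.

Expand $R$ in powers of $|\xi|^2$. Each coefficient is a real
combination of the four characters. Since both polynomials are monic,
the leading coefficient is a constant multiple of
$1+\ee(\xi\cdot\omega)$, and involves only $x_1$ and $x_2$. Thus
Lemma~\ref{lem:cluster} applies with degrees $(k,k,k-1,k-1)$. It gives
$2K_{n,k}$ nodes, and \eqref{eq:second} follows from
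$\covol D_n=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:transfer}, it suffices to find a limit symbol with
$\widetilde r>\lambda_n$. For $5\le n\le20$, this is provided by
Theorem~\ref{thm:clusters} and the comparisons in
Appendix~\ref{app:table}.

For $n\ge21$, we have $2^{n/2}>en(n+2)$. Indeed,
$2^{21/2}>1448>483e$, and increasing $n$ by one multiplies the
right-hand side by less than $\sqrt2$. Theorem~\ref{thm:gap} and
\eqref{eq:Blich} now give
\[
 V_n(\widetilde r/2)^n>\frac1{2en}>(n+2)2^{-n/2-1}
 \ge V_n(\lambda_n/2)^n.\qedhere
\]
\end{proof}

All period lattices used above contain $2\Z^n$. Their contractions
therefore give formulas for periodic functions on the unit cube, with
arbitrarily many nodes, which is Sobolev's original setting.

\begin{remark}[Dimension four]\label{rem:four}
For $n=4$, the nine-node symbol \eqref{eq:firstsymbol} has
$\widetilde r^{\,2}=\sqrt2$. This is exactly the minimum squared length
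of the optimal lattice $2^{-1/4}D_4$ of~\cite{LW4}. The first shell on
which the symbol does not vanish has $96$ vectors, with $|R|=1$ on
each, against $24$ vectors for the lattice. So here $D_4$ remains
better as $s\to\infty$, but only by the factor four.
\end{remark}

\begin{remark}[Positive weights]\label{rem:positive}
The linear programming argument used in~\cite{CCV} extends to
nonnegative weights. If $Q$ has density one and $w_j\ge0$, then for
every even Schwartz function $g\ge0$, Poisson summation gives
\[
 \sum_{\xi\in\Lambda^*}|\widehat Q(\xi)|^2\,\widehat g(\xi)
 =N\sum_{i,j}\sum_{v\in\Lambda}w_iw_j\,g(x_i-x_j+v)
 \ge Ng(0)\sum_jw_j^2\ge g(0).
\]
For $n=8,24$, the auxiliary functions of~\cite{CKMRV} supply $g\ge0$
such that $\widehat g(\xi)\le e^{-\pi\alpha|\xi|^2}$ for $\xi\ne0$ and
$g(0)-\widehat g(0)=\Theta_n^{\lat}(\alpha)-1$. Hence
$\Theta(\alpha,Q)\ge\Theta_n^{\lat}(\alpha)$ for all $\alpha$, and the
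Mellin transform gives $E(Q,s)\ge E_n^{\lat}(s)$. In these dimensions,
every formula that improves on the lattice has a negative weight.
\end{remark}

\section{Finite smoothness in high dimensions}\label{sec:high}
In this section, we prove Theorem~\ref{thm:high}. For this we need
control of the symbol outside its gap, uniformly in the dimension.

\begin{theorem}[A large gap with controlled growth]\label{thm:uniform}
For every $\eta\in(0,1)$, there are an integer $\kappa\ge1$ and a
constant $C$ with the following property. For all sufficiently large
$n$, there is a limit symbol $R$ on $\Z^n$, of order less than
$\kappa n$, such that
\begin{equation}\label{eq:uniform}
 \widetilde r\ge(1-\eta)\sqrt{\frac{2n}{\pi e}},\qquad
 S_R\bigl((\kappa+1)n\bigr)\le e^{Cn}.
\end{equation}
\end{theorem}

From now on $M=1$, so $|m|<J_\ell$ means $m^2\le\ell$. Nodes of high
level contribute little to \eqref{eq:Nk} when $k$ is proportional to
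$n$. We may therefore use them wastefully in exchange for convergence.

\begin{lemma}[A convergent family]\label{lem:convergent}
For every integer $L\ge1$, there are an admissible family and a
constant $A$ such that
\begin{equation}\label{eq:count2}
 \#\{j:a_j\le\ell\}\le\sqrt{\ell+2}+1
 +8\sqrt{\ell+1}\,\mathbf1_{\ell>L}\qquad(\ell\ge0)
\end{equation}
and
\begin{equation}\label{eq:growth}
 |q(\eps;m)|\le Ae^{A|m||\eps|}
 \qquad(m\in\Z,\ \eps\in\mathbb C,\ |\eps|\le1/4).
\end{equation}
\end{lemma}
\begin{proof}
Stop the construction of Lemma~\ref{lem:moving} after step $L$, and let
$q_0$ be the resulting symbol. It involves finitely many real
polynomials $w_j,x_j$, and
$|\operatorname{Im}x_j(\eps)|=O(|\eps|)$ on the unit disc. Hence there
is $A_0$ such that
\begin{equation}\label{eq:q0}
 |q_0(\eps;m)|\le A_0e^{A_0|m||\eps|}\qquad(|\eps|\le1).
\end{equation}
By Cauchy's estimate, $|[\eps^i]q_0(\eps;m)|\le A_0e^{A_0|m|}$ for all
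$i$.

For $\ell>L$, let $G_\ell\subset\R/\Z$ be the cyclic subgroup whose
order is the least power of two that is at least $2J_\ell$. These
groups are nested, and $\#G_\ell<4J_\ell\le8\sqrt{\ell+1}$. Define
measures on $G_\ell$ recursively through their symbols $b_\ell(m)$,
which are periodic modulo $\#G_\ell$. Put
\[
 b_\ell(m)=\mathbf1_{m=0}-\sum_{i=0}^\ell[\eps^i]q_0(\eps;m)
 -\sum_{L<i<\ell}b_i(m)\qquad(|m|<J_\ell),
\]
and put $b_\ell=0$ on the remaining residue classes. The prescribed
classes are distinct, and $b_\ell(-m)=\overline{b_\ell(m)}$. So these
conditions define real measures. Set
\[
 q(\eps;m)=q_0(\eps;m)+\sum_{\ell>L}\eps^\ell b_\ell(m).
\]
Regard each point of $\bigcup_\ell G_\ell$ as an additional constant
node, whose level is the first $\ell>L$ for which it lies in $G_\ell$.
This family satisfies \eqref{eq:admissible} by the choice of $b_\ell$,
and it satisfies \eqref{eq:count2}.

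The numbers $B_\ell=\sup_m|b_\ell(m)|$ obey
\[
 B_\ell\le1+(\ell+1)A_0e^{A_0\sqrt\ell}+\sum_{L<i<\ell}B_i.
\]
Choose $A_1$ so that the sum of the first two terms on the right is at
most $A_13^\ell/2$ for all $\ell$. Induction gives
$B_\ell\le A_13^\ell$. The added series is therefore bounded by $4A_1$
for $|\eps|\le1/4$, and \eqref{eq:growth} follows from \eqref{eq:q0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
For an integer $\kappa\ge1$, take the family of
Lemma~\ref{lem:convergent} with $L=\kappa^2$. Put $\beta=1/(2\kappa)$
and
\[
 Z=\sum_je^{-\beta a_j}
 =(1-e^{-\beta})\sum_{\ell\ge0}e^{-\beta\ell}\,\#\{j:a_j\le\ell\}.
\]
Insert \eqref{eq:count2} and compare with Riemann sums. As
$\kappa\to\infty$, the first two terms of \eqref{eq:count2} contribute
$(\Gamma(3/2)+o(1))\beta^{-1/2}$. The third contributes
$o(\beta^{-1/2})$, because $\beta L\to\infty$. We can thus fix $\kappa$
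so that
\[
 Z\le(1+\eta)\sqrt{\pi\kappa/2}.
\]
The family is now fixed, and the constants below do not depend on $n$.

Let $k=\kappa n-1$ and $R=R_k$. By Lemma~\ref{lem:tensor}, $R$ has gap
$r=\sqrt{\kappa n}$. Since $(k+1-a)_+\le(k+1)e^{\beta(k-a)}$ for every
integer $a\ge0$,
\[
 N_k\le(k+1)e^{\beta k}Z^n
 \le\kappa n\left((1+\eta)\sqrt{\pi e\kappa/2}\right)^n.
\]
Hence
\[
 \widetilde r=rN_k^{-1/n}
 \ge\frac{(\kappa n)^{-1/n}}{1+\eta}\sqrt{\frac{2n}{\pi e}},
\]
which gives the first inequality in \eqref{eq:uniform} for large $n$.

Now let $|\xi|\ge r$. Apply Cauchy's estimate to \eqref{eq:Rk} on the
circle of radius $t=r/(4|\xi|)\le1/4$. By \eqref{eq:growth} and
$\sum_\nu|\xi_\nu|\le\sqrt n\,|\xi|$,
\[
 |R(\xi)|\le(k+1)t^{-k}A^ne^{A\sqrt\kappa\,n/4}
 \le e^{C_1n}\left(\frac{|\xi|}r\right)^k.
\]
For $u\ge1$, the number of integer points with $|\xi|\le ur$ is at most
$V_n(ur+\sqrt n/2)^n\le(C_2u)^n$. Since $2(\kappa+1)n-2k\ge2n$,
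summation over the shells $2^ir\le|\xi|<2^{i+1}r$ gives
\[
 S_R\bigl((\kappa+1)n\bigr)
 \le e^{2C_1n}\sum_{i\ge0}(2^{i+1}C_2)^n\,2^{-2ni}\le e^{Cn}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Taking $T=2^{1/n}r_n$ in \eqref{eq:lower} gives, for all $s>n/2$ and
$\alpha>0$,
\begin{equation}\label{eq:final}
 E_n(s)^{-1/(2s)}\le2^{1/n}r_n\,\mu_n(s)^{1/(2s)},\qquad
 \Theta_n(\alpha)-1\ge e^{-\pi\alpha2^{2/n}r_n^2}.
\end{equation}
Suppose that $s_n/n\to\infty$ and $\alpha_n\to\infty$, and fix
$\eta\in(0,1)$. For large $n$, Lemma~\ref{lem:transfer} applies to the
symbol of Theorem~\ref{thm:uniform} with $s_0=(\kappa+1)n$. It gives
\begin{gather*}
 E_n(s_n)^{-1/(2s_n)}\ge e^{-Cn/(2s_n)}(1-\eta)\sqrt{\frac{2n}{\pi e}},\\
 \log\bigl(\Theta_n(\alpha_n)-1\bigr)\le Cn-\frac2e(1-\eta)^2\alpha_nn.
\end{gather*}
Since $\eta$ is arbitrary, these bounds together with \eqref{eq:final}
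and \eqref{eq:rn} prove \eqref{eq:high} and \eqref{eq:hightheta}.

Conversely, suppose that $s_n\le bn$ along a subsequence, for a fixed
$b$. Along it,
\[
 \mu_n(s_n)^{1/s_n}=\max_{0\le y\le1}y(1-y)^{n/(2s_n)}
 \le\max_{0\le y\le1}y(1-y)^{1/(2b)}<1.
\]
The first inequality in \eqref{eq:final} then excludes \eqref{eq:high}.
\end{proof}

\appendix
\section{Comparisons in dimensions five to twenty}\label{app:table}
This appendix lists the values used in the proof of
Theorem~\ref{thm:main}. The column $(\widetilde r/2)^n$ is given by
\eqref{eq:first} for $n=5,6$, and by \eqref{eq:second} with the stated
$k$ for $n\ge7$. Its entries are rounded down. The column marked
``lattice'' is an upper bound for $(\lambda_n/2)^n$, taken from
\eqref{eq:known} for $n\le8$ and from \eqref{eq:Blich} for $n\ge9$. Its
entries are rounded up.
\[
\begin{array}{r|r|r|c|c}
 n&k&K_{n,k}&(\widetilde r/2)^n&\text{lattice}\\\hline
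 5&-&-&0.097&0.089\\
 6&-&-&0.076&0.073\\
 7&1&10&0.079&0.063\\
 8&1&11&0.090&0.063\\
 9&2&77&0.080&0.074\\
 10&2&90&0.084&0.074\\
 11&2&104&0.089&0.077\\
 12&2&119&0.095&0.082
\end{array}
\qquad
\begin{array}{r|r|r|c|c}
 n&k&K_{n,k}&(\widetilde r/2)^n&\text{lattice}\\\hline
 13&2&135&0.103&0.092\\
 14&2&152&0.112&0.105\\
 15&4&5814&0.165&0.124\\
 16&4&7125&0.214&0.150\\
 17&4&8645&0.279&0.187\\
 18&4&10395&0.366&0.238\\
 19&4&12397&0.486&0.312\\
 20&4&14674&0.649&0.417
\end{array}
\]
In every row, $\widetilde r>\lambda_n$.

\end{document}
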